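\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[Simple Critical Zeros]{Proportions of Simple Critical Zeros of the Riemann Zeta Function: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baluyot, Goldston, Suriajaya, and Turnage-Butterbaugh showed that at least $2/3$ of the zeros of the Riemann zeta-function with $T<\gamma\le 2T$ are simple and on the critical line, provided that all of them lie in a thin box around that line. For a thinner box they obtained $67.25\%$. The box hypothesis was removed in 2026. We give a short proof of the unconditional $67.25\%$ bound from textbook facts, without quoting or proving an asymptotic formula for the pair correlation of zeros. The zeros are counted by expanding one square, and the mean value which results is bounded by Plancherel's theorem.
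\end{abstract}

\maketitle

\section{Introduction and Statement of the Main Results}

Write $s=\sigma+it$, and let $\rho=\beta+i\gamma$ run over the nontrivial zeros of $\zeta(s)$, each repeated according to its multiplicity. A zero is \textit{critical} if $\beta=1/2$. We are concerned with lower bounds for $N_0^s(T)$, the number of simple critical zeros with $T<\gamma\le 2T$.

In 1973, Montgomery \cite{Mon73} deduced from the Riemann Hypothesis (RH), by way of pair correlation, that at least $2/3$ of the zeros are simple. With Taylor \cite{Mon75} he raised this to
\[
c_0:=\frac32-\frac1{\sqrt2}\cot\frac1{\sqrt2}=0.6725007\ldots.
\]
For the next fifty years the best unconditional bounds came from the method of Levinson \cite{Lev74}, which by 2020 had given $40.75\%$ for simple critical zeros \cite{PRZZ20}.

\subsection{Montgomery's method without RH}
Unconditional pair correlation formulas were found by Murty and Zaharescu \cite{MZ02}, by Aryan \cite{Ary22}, and by Baluyot, Goldston, Suriajaya, and Turnage-Butterbaugh \cite{BGST24}. In 2025, the last four authors \cite{BGST25} combined their formula with a kernel of Tsang to count simple critical zeros, assuming that the zeros lie in a thin box. Goldston and Suriajaya \cite{GS26} gave a simpler proof in the case of a shrinking box.

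In August 2026 the assumption was removed by an argument due to Claude, verified and presented by Alp\"oge and Furman \cite{AF26}. It applies a rank--trace inequality to a finite section of Weil's Hermitian form, whose inertia had been studied by Bombieri \cite{Bom00}. Two simpler proofs followed, and they are the closest to ours. Lamzouri \cite{Lam26} proves a Hilbert space inequality, quotes the formula of \cite{BGST24}, and removes the weight in that formula using smooth test functions. Ye \cite{Ye26} proves the same inequality by inertia and spectral decomposition, and derives an unweighted pair correlation formula by the contour method of \cite{MZ02}. Constants slightly larger than $c_0$ have been obtained with further work \cite{Wan26,Kna26}. Our purpose is only to shorten the proof.

\subsection{Statements of results}
We prove the result of \cite{AF26} in the following form.

\begin{theorem}\label{thm1}
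Unconditionally, as $T\to\infty$,
\[
N_0^s(T)\ge c_0\,\frac{T}{2\pi}\log T-O(T\log\log T).
\]
\end{theorem}

For $b>0$, let $B_b$ be the box $|\sigma-\frac12|<b/(2\log T)$, $T<t\le 2T$. As in \cite{BGST25}, we write $N(B_b)$ for the number of zeros in it and $N_0^s(B_b)$ for the number of these which are simple and critical. The next statement contains Theorems 1 and 2 of \cite{BGST25}, where it is assumed that $B_b$ holds every zero with $T<\gamma\le2T$.

\begin{theorem}\label{thm2}
For all sufficiently large $T$ and every $b>0$,
\[
N_0^s(B_b)\ge 0.67250066\,\frac{T}{2\pi}\log T\ge\frac23N(B_b).
\]
\end{theorem}

\begin{remark}
The proportions in \cite{BGST25} are $2/3$ for $b\to0$, $0.66666908$ for $b=0.3185$, and $0.67250064$ for $b=0.001$. The supplementary proportions $5/6$ and $8/9$ noted there are recovered in Remark \ref{rem:extra}.
\end{remark}

\subsection{Landau's sum}
Given $0<T_1<T_2$, let $\mathcal Z$ be the multiset of zeros with $T_1<\gamma\le T_2$. Suppose that it has $N$ members, of which $N_1$ are simple and critical. We work throughout with the sum
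\[
S(y):=\sum_{\rho\in\mathcal Z}e^{(\rho-1/2)y},\qquad y\in\mathbb R,
\]
which goes back to Landau \cite{Lan12}. It detects simple critical zeros through the following inequality of Lamzouri \cite[Proposition 2.1]{Lam26}, who states it for even densities.

\begin{theorem}\label{thm3}
For every compactly supported probability measure $\mu$ on $\mathbb R$,
\[
N_1\ge 2N-\iint|S(u-v)|^2\,d\mu(u)\,d\mu(v).
\]
\end{theorem}

The theorems are thus known. What we add is a shortcut in each half of the proof.

In Theorem \ref{thm3} we use two subspaces introduced by Lamzouri. The new point is the identity \eqref{key}, which gives a lower bound for each zero separately, whether or not it is critical. It replaces the real Gram--Schmidt basis and the three ranges of coefficients in \cite{Lam26}, and the inertia and spectral arguments in \cite{AF26,Ye26}. (One step in \cite{Ye26} also expands a square involving a projection.)

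In the analytic half, we observe that the Montgomery--Taylor weight is decreasing on $[0,1]$, so that an upper bound for $\int_{-Y}^Y|S|^2$ is enough. On $[-Y,Y]$ the sum $S$ is close to the Fourier transform of a short trigonometric sum restricted to $[T_1,T_2]$, and Plancherel's theorem gives the bound. Ye also starts from $S$ and a rectangular contour, but then evaluates the peaks of $|S|^2$ at the origin and at each $\log n$, which we avoid. We need no smoothing, no weight on pairs of zeros, no zero-free region, and no machine computation.

\subsection{Outline for the paper}
Theorem \ref{thm3} is proved in Section \ref{sec2}, and the mean square of $S$ is bounded in Section \ref{sec3}. Section \ref{sec4} combines the two.

\section{Two Projections and Proof of Theorem \ref{thm3}}\label{sec2}

Put $\rho^*:=1-\overline\rho$. By the functional equation, $\rho^*$ is a zero with the same ordinate and multiplicity as $\rho$, and $\rho^*=\rho$ exactly when $\rho$ is critical. In $L^2(\mu)$ let $e_\rho(u):=e^{(\rho-1/2)u}$. Since $\overline{e_{\rho^*}}=1/e_\rho$, we have
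\begin{equation}\label{dual}
\langle e_\rho,e_{\rho^*}\rangle=1\qquad\text{and}\qquad
A(u,v):=S(u-v)=\sum_{\rho\in\mathcal Z}e_\rho(u)\overline{e_{\rho^*}(v)}.
\end{equation}
Let $P_E$ be the orthogonal projection onto a finite-dimensional subspace $E$, and let $Q=I-P_E$. If $e_\rho+e_{\rho^*}\in E$, then $Qe_{\rho^*}=-Qe_\rho$, and so
\begin{equation}\label{key}
\langle P_Ee_\rho,e_{\rho^*}\rangle=1-\langle Qe_\rho,Qe_{\rho^*}\rangle=1+\|Qe_\rho\|^2\ge1.
\end{equation}
If $\rho$ is critical, then $\langle P_Ee_\rho,e_{\rho^*}\rangle=\|P_Ee_\rho\|^2\ge0$ for every $E$.

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $V$ be the span of all the vectors $e_\rho+e_{\rho^*}$, and let $U\subset V$ be the span of those coming from the $N-N_1$ zeros which are multiple or not critical. Each of the latter vectors occurs at least twice, either from two copies of $\rho$ or from $\rho$ and $\rho^*$. Hence
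\[
\dim U\le\tfrac12(N-N_1),\qquad \dim V-\dim U\le N_1.
\]
Extend an orthonormal basis of $U$ to an orthonormal basis $(\psi_k)$ of $V$, and set
\[
K(u,v):=\sum_k w_k\psi_k(u)\overline{\psi_k(v)},
\]
where $w_k=2$ if $\psi_k\in U$ and $w_k=1$ otherwise. The products $\psi_k(u)\overline{\psi_k(v)}$ are orthonormal in $L^2(\mu\times\mu)$, so
\begin{equation}\label{Knorm}
\|K\|^2=4\dim U+(\dim V-\dim U)\le 2N-N_1.
\end{equation}
By \eqref{dual},
\begin{equation}\label{AK}
\langle A,K\rangle=\sum_{\rho\in\mathcal Z}\langle P_Ve_\rho,e_{\rho^*}\rangle+\sum_{\rho\in\mathcal Z}\langle P_Ue_\rho,e_{\rho^*}\rangle\ge 2N-N_1,
\end{equation}
because \eqref{key} applies to all $2N$ terms except those of the $N_1$ simple critical zeros in the second sum, and these are nonnegative. Therefore
\[
0\le\|A-K\|^2=\|A\|^2-2\langle A,K\rangle+\|K\|^2\le\|A\|^2-(2N-N_1).\qedhere
\]
\end{proof}

\section{Unconditional Mean Square Bound}\label{sec3}

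\subsection{Classical estimates}
Let $T$ be large and $L:=\log T$. We use the following facts from \cite{MV07}.

The entire function $\xi(s)=H(s)\zeta(s)$, where $H(s)=\frac12s(s-1)\pi^{-s/2}\Gamma(s/2)$, vanishes exactly at the zeros $\rho$ and satisfies $\xi(1-\overline s)=\overline{\xi(s)}$ (Corollary 10.3). Stirling's formula (Theorem C.1) gives $(H'/H)(\frac12+it)=\frac12L+O(1)$ for $T\le t\le2T$.

There are heights $T_1\in[T,T+1]$ and $T_2\in[2T-1,2T]$ such that
\begin{equation}\label{good}
\frac{\zeta'}{\zeta}(\sigma+iT_k)\ll L^2\qquad(-1\le\sigma\le2,\ k=1,2)
\end{equation}
(Lemma 12.2). From now on $\mathcal Z$ and $S$ are formed with these heights. Then $N_0^s(T)\ge N_1$, and by the Riemann--von Mangoldt formula (Corollary 14.3),
\begin{equation}\label{RvM}
N=\frac{TL}{2\pi}+O(T).
\end{equation}
The same formula holds for the number of all zeros with $T<\gamma\le 2T$.

Finally, Mertens' estimate $\sum_{n\le X}\Lambda(n)/n=\log X+O(1)$ (Theorem 2.7) and partial summation give, for $X\ge2$,
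\begin{equation}\label{Mertens}
\sum_{n\le X}\frac{\Lambda(n)^2}{n}\le\sum_{n\le X}\frac{\Lambda(n)\log n}{n}=\frac12\log^2X+O(\log X).
\end{equation}

\subsection{The mean square of Landau's sum}

\begin{lem}\label{lem1}
Let $\ell:=L-5\log L$. Uniformly for $0\le Y\le\ell$,
\[
\int_{-Y}^Y|S(y)|^2\,dy\le\frac{T}{2\pi}\left(L^2+Y^2\right)+O(TL).
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem1}]
Put $X=2e^Y$ and $c=1+1/L$. Then $X\le 2T/L^5$, $X^c\ll X$, and $\sum_n\Lambda(n)n^{-c}=-(\zeta'/\zeta)(c)\ll L$. Let $\mathcal C$ be the polygonal path through $\frac12+iT_1$, $c+iT_1$, $c+iT_2$, $\frac12+iT_2$, and let
\[
J(y):=\frac1{2\pi i}\int_{\mathcal C}\frac{\xi'}{\xi}(s)\,e^{(s-1/2)y}\,ds.
\]
This path and its reflection in the critical line form a rectangle enclosing $\mathcal Z$. Since $(\xi'/\xi)(1-\overline s)=-\overline{(\xi'/\xi)(s)}$, the residue theorem gives
\begin{equation}\label{SJ}
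S(y)=J(y)+\overline{J(-y)}.
\end{equation}
Write $\xi'/\xi=G+R$, where
\[
G(s):=\frac{H'}{H}(s)-\sum_{n\le X}\frac{\Lambda(n)}{n^s},\qquad
R(s):=\frac{\zeta'}{\zeta}(s)+\sum_{n\le X}\frac{\Lambda(n)}{n^s}.
\]

Let $|y|\le Y$, so that $|e^{(s-1/2)y}|\le X^{\sigma-1/2}\ll X^{1/2}$ on $\mathcal C$. We claim that $R$ contributes $O(X^{1/2}L^2)$ to $J(y)$. On the horizontal sides, \eqref{good} and $\sigma\le c$ give
\[
R(s)e^{(s-1/2)y}\ll X^{1/2}L^2+X^{-1/2}\sum_{n\le X}\Lambda(n)(X/n)^c\ll X^{1/2}L^2.
\]
On the vertical side we integrate $R(s)=-\sum_{n>X}\Lambda(n)n^{-s}$ term by term. Here $\log n-y\ge\log2$, so $\int_{T_1}^{T_2}e^{it(y-\log n)}\,dt\ll1$, and the total is $O(X^{1/2}L)$. This proves the claim.

The function $G$ is holomorphic for $t>0$, so its integral may be moved to the critical line. Thus \eqref{SJ} becomes
\begin{equation}\label{explicit}
S(y)=\frac1{2\pi}\int_{T_1}^{T_2}2\,{\rm Re}\,G(\tfrac12+it)\,e^{ity}\,dt+O(X^{1/2}L^2)\qquad(|y|\le Y).
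\end{equation}
The error term has norm $\ll(XL^5)^{1/2}\ll T^{1/2}$ in $L^2[-Y,Y]$. By Stirling's formula,
\[
2\,{\rm Re}\,G(\tfrac12+it)=\nu(t)+O(1),\qquad\text{where}\qquad
\nu(t):=L-\sum_{2\le n\le X}\frac{\Lambda(n)}{\sqrt n}\left(n^{it}+n^{-it}\right).
\]
We bound the norm of the main term of \eqref{explicit} on $[-Y,Y]$ by its norm on $\mathbb R$. Plancherel's theorem and the triangle inequality then give
\begin{equation}\label{Planch}
\left(\int_{-Y}^Y|S(y)|^2\,dy\right)^{1/2}\le\left(\frac1{2\pi}\int_T^{2T}\nu(t)^2\,dt\right)^{1/2}+O(T^{1/2}).
\end{equation}

Now write $\nu(t)=\sum_ka_ke^{i\lambda_kt}$, with the frequencies $0$ and $\pm\log n$ in increasing order. There are fewer than $2X$ of them, and $|\lambda_k-\lambda_m|\ge|k-m|/X$. The off-diagonal terms in $\int_T^{2T}|\nu|^2$ therefore contribute at most
\[
\sum_{k\ne m}\frac{2X|a_ka_m|}{|k-m|}\le X\sum_{k\ne m}\frac{a_k^2+a_m^2}{|k-m|}\ll XL\sum_ka_k^2.
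\]
Hence, by \eqref{Mertens},
\[
\int_T^{2T}\nu(t)^2\,dt=\big(T+O(XL)\big)\bigg(L^2+2\sum_{n\le X}\frac{\Lambda(n)^2}{n}\bigg)\le T(L^2+Y^2)+O(TL).
\]
Inserting this in \eqref{Planch} and squaring proves the lemma.
\end{proof}

\begin{remark}
Formula \eqref{explicit} is a version of Landau's formula \cite{Lan12}, first made uniform by Gonek \cite{Gon93}. The function $\nu/2\pi$ is essentially the density on the prime side of Weil's explicit formula, as used in \cite{AF26}.
\end{remark}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec4}

\begin{proof}[Proof of Theorem \ref{thm1}]
Following Montgomery and Taylor, we take the even probability density
\[
\phi(u):=\frac{\cos(\sqrt2u)}{\sqrt2\sin(1/\sqrt2)}\quad\text{for }|u|\le\tfrac12,\qquad\phi(u):=0\quad\text{otherwise}.
\]
The convolution $j:=\phi*\phi$ is even and supported in $[-1,1]$, and
\[
j(\alpha)=\frac{(1-\alpha)\cos(\sqrt2\alpha)+\frac1{\sqrt2}\sin(\sqrt2(1-\alpha))}{4\sin^2(1/\sqrt2)}\qquad(0\le\alpha\le1).
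\]
Since $\sqrt2<\pi/2$, both terms in the numerator decrease to $0$ on $[0,1]$. Thus $j(\alpha)=\int_{|\alpha|}^1(-j'(a))\,da$ for $|\alpha|\le1$, with $-j'\ge0$. Take $d\mu(u)=\phi(u/\ell)\,du/\ell$. By Lemma \ref{lem1} and $\ell\le L$,
\begin{equation}\label{second}
\begin{split}
\iint|S(u-v)|^2\,d\mu(u)\,d\mu(v)&=\int_{-1}^1j(\alpha)|S(\alpha\ell)|^2\,d\alpha
=\frac1\ell\int_0^1(-j'(a))\int_{-a\ell}^{a\ell}|S(y)|^2\,dy\,da\\
&\le\mathbf C\,\frac{TL^2}{2\pi\ell}+O(T)=\mathbf C\,\frac{TL}{2\pi}+O(T\log L),
\end{split}
\end{equation}
where
\[
\mathbf C:=\int_0^1(-j'(a))(1+a^2)\,da=j(0)+\int_{-1}^1|\alpha|j(\alpha)\,d\alpha.
\]
We evaluate $\mathbf C$ as in \cite{AF26,Ye26}. It equals $\int\phi\,\Phi$, where $\Phi(u):=\phi(u)+\int|u-v|\phi(v)\,dv$. On $[-\frac12,\frac12]$ the function $\Phi$ is even and $\Phi''=\phi''+2\phi=0$, so $\Phi$ is constant there. Hence
\[
\mathbf C=\Phi(\tfrac12)=\frac1{\sqrt2}\cot\frac1{\sqrt2}+\frac12=2-c_0.
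\]
Theorem \ref{thm3}, \eqref{RvM}, and \eqref{second} now give $N_0^s(T)\ge N_1\ge c_0TL/(2\pi)-O(T\log L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Every critical zero with $T<\gamma\le2T$ lies in $B_b$, so $N_0^s(B_b)=N_0^s(T)$. Also $N(B_b)\le TL/(2\pi)+O(T)$. By Theorem \ref{thm1} it remains to check that $c_0>0.67250066$. The series $1-x\cot x=2\sum_{k\ge1}\zeta(2k)(x/\pi)^{2k}$ has positive terms, and at $x=1/\sqrt2$ the first five give
\[
c_0>\left(\frac12+\frac16+\frac1{180}+\frac1{3780}+\frac1{75600}\right)+\frac1{1496880}=0.6725+\frac1{1496880}>0.67250066.\qedhere
\]
\end{proof}

\begin{remark}
For the proportion $2/3$ alone, take $\phi=1$ on $[-\frac12,\frac12]$. Then $-j'=1$ on $(0,1)$, and $\mathbf C=\int_0^1(1+a^2)\,da=4/3$.
\end{remark}

\begin{remark}\label{rem:extra}
The two further bounds in \cite[Remark 2]{BGST25} come from the same square. We keep the notation of Section \ref{sec2} and the measure $\mu$ above, for which $\|A\|^2\le\frac43N$ when $T$ is large.

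Let $N_s$ and $N_0$ count the simple and the critical members of $\mathcal Z$. By \eqref{Knorm} and \eqref{AK}, $\|A\|^2\ge4N-3N_1-4\dim U$. A simple critical zero contributes $3$ to $N+N_s+N_0$, and every other class $\{\rho,\rho^*\}$, taken with multiplicity, contributes at least $4$. So $3N_1+4\dim U\le N+N_s+N_0$, and $\frac12(N_s+N_0)\ge\frac56N$. This is unconditional, as in \cite{Lam26}.

Next assume, as in \cite{BGST25}, that $\mathcal Z\subset B_b$ with $b\to0$. Suppose $r$ members of $\mathcal Z$ are neither simple nor critical. Their vectors $e_\rho+e_{\rho^*}$ span a space $W\subset U$ with $\dim W\le r/4$ and $\dim U-\dim W\le(N-N_1-r)/2$. Define $K$ with weights $4,2,1$ on a basis adapted to $W\subset U\subset V$. Then $\|K\|^2\le2N-N_1+2r$, and $\langle A,K\rangle$ gains the sum $2\sum_\rho\langle P_We_\rho,e_{\rho^*}\rangle$. By \eqref{key}, $r$ of these inner products are at least $1$. By polarization, the others have real part at least $-\frac14\|e_\rho-e_{\rho^*}\|^2\ge-\sinh^2(b/4)$. Expanding $\|A-K\|^2$ gives
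\[
\|A\|^2\ge2N-N_1+2r-o(N)\ge N+3r-o(N),
\]
so at least $(\frac89-o(1))N$ zeros are simple or critical. Cobeli and Zaharescu \cite{CZ26} have proved this without the box, by a longer argument.
\end{remark}

\end{document}
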